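# Escape probabilities of vertex-transitive graphs up to absolute constants, and the optimal degree exponent for $p$-resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessera and Tointon bounded the probability that simple random walk on a vertex-transitive graph of degree $d$ leaves the ball of radius $r$ before returning. Their upper and lower bounds can differ by a factor $d\log r$. We determine this probability up to explicit absolute constants, for every vertex-transitive graph and every radius, in terms of volumes of balls for invariant edge lengths. We also find the optimal exponent of $d$ in their bound on $p$-resistance, improving it for every $p\ge3$. As a consequence, their gap theorem for escape probabilities extends to $p$-capacity exactly when $p\in(1,1+\sqrt5]\cup[4,\frac{3+\sqrt{29}}2]$.

## 1. Introduction

Let $\Gamma$ be a connected simple vertex-transitive graph of finite degree $d\ge1$, with root $o$. Let $B(r)$ be the closed ball of radius $r$ about $o$, and put $\beta(r)=|B(r)|$. For $p>1$ set
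$$E(f)=\frac1d\sum_{\{x,y\}\text{ an edge}}|f(x)-f(y)|^p .$$
For $1\le r<\operatorname{diam}\Gamma$, the $p$-resistance $R_p(r)$ from $o$ to $\Gamma\setminus B(r)$ is given by
$$\frac1{dR_p(r)}=\min\{E(f): f(o)=1,\ \operatorname{supp}f\subseteq B(r)\}.$$
The probability that simple random walk leaves $B(r)$ before returning to $o$ is $e(r)=1/(dR_2(r))$. For infinite $\Gamma$, the values at $r=\infty$ are defined as limits. For finite $\Gamma$, let $R_{\Gamma,p}$ be the largest $p$-resistance between two vertices. Constants implied by $\ll$ and $\asymp$ depend only on $p$ unless stated otherwise.

### Previous results

The best bounds I know of that hold uniformly over all vertex-transitive graphs are due to Tessera and Tointon [1, Theorems 1.2 and 2.6]:
$$\min\Big\{1,\frac{\beta(r)}{d\,r^2\log r}\Big\}\ll e(r)\ll\frac{\beta(r)}{r^2},\tag{1}$$
$$\frac1d+\frac{r^p}{d\beta(r)}\ll R_p(r)\ll \frac1{d^{\alpha(p)}}+\frac{r^p\ell_p(r)}{\beta(r)}.\tag{2}$$
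Here $\ell_p(r)=(\log 2r)^{p-1}$ for integer $p$, and $\ell_p(r)=1$ otherwise. The exponent is $\alpha(p)=1$ for $p<3$, and $\alpha(p)=1-p/(\lfloor p\rfloor+1)$ for $p\ge3$.

They prove the same bounds for $R_{\Gamma,p}$, settling a conjecture of Benjamini and Kozma [5]. They also deduce a gap theorem: $e(\infty)$ is either zero or at least an absolute constant.

Up to constants depending on $d$, the order of $e(r)$ follows from the Nash-Williams inequality and the methods of [5, 6]. The difficulty addressed here is uniformity in $d$.

### A two-sided formula

Call an $\operatorname{Aut}(\Gamma)$-invariant pseudometric $\rho$ on the vertices *admissible* if
$$\frac1d\sum_{y\sim o}\rho(o,y)^p\le1 .$$
Put $B_\rho(t)=\{y:\rho(o,y)<t\}$. With the convention $\min\emptyset=\infty$, define
$$V_r(t)=\min\{|B_\rho(t)|:\ \rho\text{ admissible},\ B_\rho(t)\subseteq B(r),\ B_\rho(t)\ne\Gamma\},$$
$$S_p(r)=\Bigg(\sum_{j\ge0}\Big(\frac{2^{jp}}{V_r(2^j)}\Big)^{1/(p-1)}\Bigg)^{p-1}.$$
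Replacing $\rho$ by the path pseudometric it induces only shrinks its balls. So $V_r(t)$ is found by choosing one length for each orbit of edges.

**Theorem 1.** Let $1\le r<\operatorname{diam}\Gamma$, or let $r=\infty$ and $\Gamma$ be infinite.

(a) For $p=2$,
$$\frac1{200}\ \le\ e(r)\sum_{j\ge0}\frac{4^j}{V_r(2^j)}\ \le\ 75 .$$

(b) For every $p>1$ we have $S_p(r)\ll dR_p(r)\ll S_p(2r)$. If $\Gamma$ is finite, then $dR_{\Gamma,p}\asymp S_p(\infty)$.

For example, on $\mathbb Z^2\times\{1,\dots,m\}$ join $(a,b,c)$ to $(a,b\pm1,c)$ and to every $(a\pm1,b,c')$. The two kinds of edge can be given lengths of order at most $\sqrt m$ and $1$ respectively, so the relevant volumes have order $mt(1+t/\sqrt m)$. Theorem 1 gives $1/e(r)\asymp1+(\log r)/\sqrt m$, whereas (1) gives only $1\ll 1/e(r)\ll\log r$.

Each $\operatorname{Aut}(\Gamma)$-orbit of edges is a regular spanning subgraph. Let $\nu$ be the least degree of such an orbit and put $\kappa=d/\nu$. Then $1\le\kappa\le d$, and $\kappa=1$ for edge-transitive graphs.

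**Corollary 2.** For $1\le r<\operatorname{diam}\Gamma$,
$$\frac1{e(r)}\ll1+\frac{\kappa r^2}{\beta(r)}+\frac{\kappa r^2\log 2r}{\beta(r)+dr^2}.$$

This improves both the factor $d$ and the logarithm in (1). It also contains [1, Theorem 1.4].

### The optimal degree exponent

Let $N$ be a finitely generated torsion-free nilpotent group of Hirsch length $k$. Its *weights* $w_1\ge\dots\ge w_k$ list each integer $i\ge1$ with multiplicity equal to the torsion-free rank of $\gamma_i(N)/\gamma_{i+1}(N)$. Its growth degree is $D=\sum_i w_i$, by the Bass–Guivarc'h formula. Put $W_j=\sum_{i\le j}(w_i-1)$, and define
$$\alpha_*(p)=\min\Big\{1,\ \min_{N:\,k<p<D}\ \min_{1\le j\le k}\frac{(D-p)(1+j/p)}{W_j}\Big\}.\tag{3}$$
Only finitely many weight sequences occur in this minimum.

**Theorem 3.** For $p>1$ and $1\le r<\operatorname{diam}\Gamma$,
$$R_p(r)\ll\frac1{d^{\alpha_*(p)}}+\frac\kappa d\cdot\frac{r^p\ell_p(r)}{\beta(r)} .$$
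For finite $\Gamma$ the same bound holds for $R_{\Gamma,p}$, with $r=\operatorname{diam}\Gamma$.

The exponent $\alpha_*(p)$ in the bound on $R_p(r)$ is optimal for every $p$. Indeed, there are Cayley graphs of growth degree greater than $p$, with $d$ arbitrarily large, for which $R_p(\infty)\gg d^{-\alpha_*(p)}$.

Since $W_j<D$ and $D\ge\lfloor p\rfloor+1$ in (3), we have $\alpha_*(p)>\alpha(p)$ for every $p\ge3$. At $p=3,4,5$ the exponents $\frac14,\frac15,\frac16$ of (2) become $1,1,\frac{14}{15}$. For $3\le p<5$ we will see that
$$\alpha_*(p)=\min\{1,\ (\lfloor p\rfloor+1-p)(1+1/p)\}.\tag{4}$$

**Corollary 4.** The nonzero values of $1/(dR_p(\infty))$, over all infinite vertex-transitive graphs, are bounded away from zero if and only if
$$p\in\big(1,\,1+\sqrt5\,\big]\cup\Big[4,\ \tfrac{3+\sqrt{29}}2\Big].$$

The proof of Theorem 1 uses no structure theory. Corollary 2 and Theorem 3 use results of Tessera and Tointon that rest on the Breuillard–Green–Tao theorem [7], so their constants are ineffective, as in [1].

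Several ideas are borrowed. Optimising over metrics goes back to Duffin's extremal length; see also Lee [8]. Lemma 5 adapts the translation argument of Coulhon and Saloff-Coste [6], and the truncation argument following it is standard. The examples in Section 6 are inspired by Tao's Heisenberg example [9, Example 1.11].

## 2. Proof of Theorem 1

Put $\lambda=\kappa^{1/p}$. An admissible $\rho$ is constant on edge orbits, so it gives each edge length at most $\lambda$. This and Markov's inequality give
$$B(n)\subseteq B_\rho(t)\ \text{ if } n\lambda<t,\qquad\quad |B_\rho(2)|\ge d/2.\tag{5}$$
The function $V_r$ is nondecreasing and tends to infinity. It is infinite for $t>(r+1)\lambda$. The graph metric shows that $V_r(1)=1$, so $S_p(r)\ge1$.

As $r\to\infty$, $V_r(t)$ decreases to $V_\infty(t)$. The case $r=\infty$ therefore follows from the case of finite $r$ by monotone convergence.

### 2.1. Lower bounds on resistance

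Write $v_j=V_r(2^j)$ and $\sigma_j=(2^{jp}/v_j)^{1/(p-1)}$. Group the finitely many $j$ with $v_j<\infty$ according to the value of $\lfloor\log_4v_j\rfloor$, and keep the largest $j$ in each group. Then keep only one parity of $\lfloor\log_4v_j\rfloor$, whichever gives the larger sum of the $\sigma_j$.

Along the resulting set $J$, consecutive values of $v_j$ have ratio at least $4$, and
$$\sigma:=\sum_{j\in J}\sigma_j\gg\sum_j\sigma_j.$$
For $p=2$ each group sums to at most $1+\frac43$ times its retained term, so $\sigma\ge\frac3{14}S_2(r)$.

Let $\rho_j$ attain $v_j$. Put $A_j=B_{\rho_j}(2^{j-1})$ and $b_j=2^{1-j}\sigma_j/\sigma$, and define
$$f(x)=\sum_{j\in J}\frac{\sigma_j}{\sigma}\big(1-2^{1-j}\rho_j(o,x)\big)_+ .$$
Then $f(o)=1$ and $\operatorname{supp}f\subseteq B(r)$. Admissibility and Minkowski's inequality give, for every $x$,
$$\Big(\frac1d\sum_{y\sim x}(f(x)-f(y))_+^p\Big)^{1/p}\le\sum_{j\in J}b_j1_{A_j}(x).$$
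Classify each $x$ by the least $j$ with $x\in A_j$. Young's convolution inequality and the geometric growth of $v_j$ along $J$ then give
$$E(f)\le\sum_{j\in J}v_j\Big(\sum_{i\in J,\,i\ge j}b_i\Big)^p\le\frac{\sum_{j\in J}v_jb_j^p}{(1-4^{-1/p})^{p}}=\frac{2^p\sigma^{1-p}}{(1-4^{-1/p})^{p}}.$$
Hence $dR_p(r)\gg S_p(r)$. For $p=2$ we get $e(r)\le16/\sigma\le75/S_2(r)$.

If $\Gamma$ is finite, make the same construction with $r=\operatorname{diam}\Gamma$. For the largest $j\in J$, the condition $B_{\rho_j}(2^j)\ne\Gamma$ shows that $A_j$ has a disjoint translate, so $|A_j|\le|\Gamma|/2$. The other sets $A_i$ have total size at most $|\Gamma|/3$. Thus $f$ vanishes somewhere, and $dR_{\Gamma,p}\gg S_p(\infty)$.

### 2.2. The upper bound on resistance for $p=2$

Let $\Delta$ be the identity minus the transition operator, so that $E(f)=\langle f,\Delta f\rangle$. Let $h_s(x,y)$ be the kernel of $\exp(-s\Delta)$, and put $h(s)=h_s(o,o)$, which is nonincreasing in $s$. Define
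$$K_a(x,y)=\int_a^\infty\big(h(s)-h_s(x,y)\big)\,ds=\frac12\int_a^\infty\|\exp(-s\Delta/2)(1_x-1_y)\|_2^2\,ds .$$
The average of $h(s)-h_s(o,y)$ over $y\sim o$ is $-h'(s)$. So the average of $K_a(o,y)$ over $y\sim o$ is at most $h(a)$. The second expression shows that $\sqrt{K_a}$ satisfies the triangle inequality. Hence $\sqrt{K_a/h(a)}$ is an admissible pseudometric.

By the spectral theorem and Cauchy–Schwarz, $(f(o)-f(y))^2\le2K_0(o,y)E(f)$ for every $f\in\ell^2(\Gamma)$. Therefore
$$1/e(r)\le2K_0(o,y)\qquad\text{for every }y\notin B(r).\tag{6}$$

Put $s_j=4^{j+1}$ and $a_j=s_jh(s_j)$. The set $B_j=\{y:K_{s_j}(o,y)<a_j/4\}$ is a ball of radius $2^j$ for an admissible pseudometric. Let $m$ be the first index with $B_m\not\subseteq B(r)$, with $m=\infty$ if there is none.

Choose $y\notin B(r)$, taking $y\in B_m$ if $m$ is finite. Since $\int_{s_j}^{s_{j+1}}h\le3a_j$, we have
$$K_0(o,y)\le4+3\sum_{j=0}^m a_j.\tag{7}$$

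For $j<m$ we have $|B_j|\ge v_j$. Moreover, each $z\in B_j$ satisfies
$$\int_{s_j}^{s_{j+1}}h_s(o,z)\,ds\ge3s_jh(s_{j+1})-K_{s_j}(o,z)\ge\frac{3a_{j+1}-a_j}4 .$$
The left side sums to $3s_j$ over all $z\in\Gamma$. Consequently
$$3a_{j+1}-a_j\le48\cdot4^j/v_j\qquad(j<m).$$
Summing over initial segments and using $a_0\le4$ gives $\sum_{j=0}^ma_j\le6+24S_2(r)$. By (6) and (7),
$$1/e(r)\le44+144S_2(r)\le200S_2(r).$$
This completes the proof of part (a).

### 2.3. The upper bound on resistance for general $p$

**Lemma 5.** Let $\phi\ge0$ have finite support $A$, of diameter at most $s$, with $|A|\le|\Gamma|/2$. If $V_s(t)\ge2|A|$, then $\|\phi\|_p\le8tE(\phi)^{1/p}$.

*Proof.* Assume $\phi\ne0$. Give $G=\operatorname{Aut}(\Gamma)$ the left Haar measure for which the stabiliser of $o$ has mass $1$. For $x\in\Gamma$ define $F_x\in L^p(G)$ by $F_x(g)=\phi(gx)$. Put
$$u_x=F_x/\|F_x\|_p,\qquad\rho(x,y)=\|u_x-u_y\|_p.$$
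We have $F_{\gamma x}(g)=F_x(g\gamma)$, and right translation by $\gamma$ multiplies all $L^p$ norms by the same constant. So $\rho$ is invariant, whether or not $G$ is unimodular.

Next,
$$\|F_o\|_p=\|\phi\|_p,\qquad\sum_{y\sim o}\|F_o-F_y\|_p^p=2dE(\phi),\qquad\rho(o,y)\le\frac{2\|F_o-F_y\|_p}{\|F_o\|_p}.$$
Hence $\rho/\theta$ is admissible for $\theta=4E(\phi)^{1/p}/\|\phi\|_p$.

Suppose $\rho(o,y)<1/2$. Since $u_y(g)=0$ whenever $gy\notin A$,
$$\int_Gu_o(g)^p\,1_A(gy)\,dg>1-2^{-p}>\tfrac12.$$
In particular some $g$ maps both $o$ and $y$ into $A$, so $y\in B(s)$. These integrals sum to $|A|$ over all $y\in\Gamma$, so $|B_\rho(1/2)|<2|A|\le|\Gamma|$. Thus $V_s(1/(2\theta))<2|A|$, which forces $t>1/(2\theta)$. ∎

Let $f\ge0$ have finite support of diameter at most $s$ and size at most $|\Gamma|/2$. We claim that
$$(\max f)^p\ll S_p(s)E(f).\tag{8}$$

Put $v_j=V_s(2^j)$ and $c_j=\min\{c\ge0:|\{f>c\}|\le v_j/2\}$. The $c_j$ decrease from $c_0=\max f$ and are eventually zero. Let $\phi_j=\min(f,c_j)-\min(f,c_{j+1})$. On each edge the increments of the $\phi_j$ have the same sign and sum to that of $f$, so $\sum_jE(\phi_j)\le E(f)$.

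If $\phi_j\ne0$, its support has size at most $v_{j+1}/2$, and it equals $c_j-c_{j+1}$ at more than $v_j/2$ vertices. Lemma 5 gives
$$c_j-c_{j+1}\ll2^jv_j^{-1/p}E(\phi_j)^{1/p}.$$
Summing over $j$ and applying Hölder's inequality proves (8).

If $\beta(r)\le|\Gamma|/2$, then (8) gives $dR_p(r)\ll S_p(2r)$. If $\Gamma$ is finite, apply (8) to the positive and negative parts of $f-c$, where $f$ is arbitrary and $c$ is a median of $f$. This gives $dR_{\Gamma,p}\ll S_p(\infty)$.

Finally, if $\beta(r)>|\Gamma|/2$, then any two balls of radius $r$ meet. So $\operatorname{diam}\Gamma\le2r$, and $dR_p(r)\le dR_{\Gamma,p}\ll S_p(\infty)=S_p(2r)$. Theorem 1 follows. ∎

## 3. Proof of Corollary 2

We use the following growth theorem.

**(G)** [1, Theorem 1.12(i)], proved in [2]. *For each integer $M\ge1$ there is $\varepsilon>0$ such that, in any vertex-transitive graph, $\beta(n)\le\varepsilon n^{M+1}\beta(1)$ implies*
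$$\beta(m)\ll_M(m/n)^{1+M(M-1)/2}\beta(n)\quad\text{for all }m\ge n.$$

By (5), the dyadic scales $t<4\lambda$ contribute $O(1+\kappa/d)=O(1)$ to $S_2(r)$. For $4\lambda\le t\le(r+1)\lambda$, put $n=\lfloor t/(2\lambda)\rfloor\le r$. Then
$$\frac{t^2}{V_r(t)}\ll\frac{\kappa n^2}{\beta(n)}\ll\kappa\sum_{n/2<m\le n}\frac m{\beta(m)}.$$
Theorem 1 now gives $1/e(r)\ll1+\kappa\sum_{n\le r}n/\beta(n)$.

For $M=1,2$ and $n\le r$, (G) gives $\beta(n)\gg\min\{dn^{M+1},(n/r)^M\beta(r)\}$. Hence
$$\sum_{n\le r}\frac n{\beta(n)}\ll\min\Big\{\frac{\log2r}d+\frac{r^2}{\beta(r)},\ \ \frac1d+\frac{r^2\log2r}{\beta(r)}\Big\},$$
and the corollary follows. ∎

## 4. A volume estimate in groups

All generating sets in this section are finite and symmetric and contain $1$. The next proposition measures the volume gained when the elements of a set $U$ are much shorter than a general generator.

**Proposition 6.** Fix an integer $M\ge1$. Let $T$ generate a group $Q$, and let $U\ni1$ be symmetric with $U^L\subseteq T$ for an integer $L\ge1$. Suppose that $|T^n|\le n^M|T|$, where $n$ is sufficiently large in terms of $M$.

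Then there are a finitely generated torsion-free nilpotent group $N$, of Hirsch length $k\ll_M1$, and an integer $0\le j\le k$ such that
$$|T^m|\ll_M(m/n)^D|T^n|\quad\text{for all }m\ge n,\tag{9}$$
$$|T^n|\gg_M\max\{n^D,\ |U|L^jn^{D-W_j}\}.\tag{10}$$

To state the structure theorem we need, let $N$ be torsion-free nilpotent of Hirsch length $k$, generated by $u_1,\dots,u_k$. For positive integers $L_i$, the progression
$$P=\{u_1^{x_1}\cdots u_k^{x_k}:x_i\in\mathbb Z,\ |x_i|\le L_i\}$$
is *$C$-upper-triangular* if, for $i<j$, each $[u_i^{\pm1},u_j^{\pm1}]$ has the form $u_{j+1}^{x_{j+1}}\cdots u_k^{x_k}$ with $|x_l|\le CL_l/(L_iL_j)$.

**(L)** Tessera–Tointon [2, Corollary 2.6, first scale; see also §1.2 there]. *For each $M$ there is an integer $C\ge2$ with the following property. Suppose $A$ generates $Q$ and $|A^b|\le b^M|A|$ for some $b\ge C$. Then there exist:*

- *an integer $b_1\in[2,b]$, a group $\hat Q$ with generating set $\hat A$, and a homomorphism $\pi:\hat Q\to Q$ that maps $\hat A$ onto $A$ and is injective on $\hat A^{b_1}$;*
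- *a subgroup $Q_0\le\hat Q$ of index at most $C$, and a finite $H\trianglelefteq Q_0$, such that $N=Q_0/H$ is torsion-free nilpotent of Hirsch length $k\le C$;*
- *a $C$-upper-triangular progression $P$ on $k$ generators of $N$, with preimage $\hat P\subseteq Q_0$, and a set $X$ with $|X|\le C$, such that $X\hat P^m\subseteq\hat A^{mb_1}\subseteq X\hat P^{Cm}$ for all $m\ge1$.*

In the terminology of [2], $\hat Q$ is given by a truncated presentation, and $Q$ has a local Mal'cev–Losert completion at scale $b_1$. Ordered and unordered progressions are interchangeable here after changing $C$; see [4, §1].

We include a proof of the following growth bound for completeness.

**Lemma 7.** For $P$ as above, $|P^m|\ll_{C,k}m^D|P|$.

*Proof.* The subgroups $\langle u_i,\dots,u_k\rangle$ form a central series with $k$ cyclic factors. All are infinite, since $N$ has Hirsch length $k$. So the $u_i$ form a Mal'cev basis, and $|P|\ge\prod L_i$.

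On the real Mal'cev completion use the coordinates $y\mapsto u_1^{L_1y_1}\cdots u_k^{L_ky_k}$. Multiplication is given by polynomials of bounded degree. By [4, Lemma 2.1], elements of any bounded power of $P$ have bounded $y$-coordinates. These polynomials are therefore bounded on the integer points of any fixed cube, and by interpolation their coefficients are bounded. Thus, declaring the vectors $L_i\log u_i$ orthonormal, we have $|[x,y]|\ll|x||y|$ in the Lie algebra $\mathfrak n$.

The set $F=\{u_1^{x_1}\cdots u_k^{x_k}:0\le x_i<1\}$ is a fundamental domain for $N$, of volume $1/\prod L_i$. Each element of $P^mF$ is a product of $k(m+1)$ exponentials of vectors of norm at most $1$. By the Baker–Campbell–Hausdorff formula, its logarithm is $\sum_iz_i$ with $z_i\in\gamma_i(\mathfrak n)$ and $|z_i|\ll m^i$.

The component of this logarithm in $\gamma_i(\mathfrak n)\cap\gamma_{i+1}(\mathfrak n)^\perp$ is therefore $O(m^i)$. So $P^mF$ has volume $O(m^D)$, and $|P^m|\ll m^D\prod L_i$. ∎

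*Proof of Proposition 6.* Constants in this proof depend only on $M$.

**Step 1: lifting.** By (G) there is $M'$ such that $|T^a|\le\varepsilon a^{M+1}|T|$ implies $|T^{ab}|\le b^{M'}|T^a|$ for all $b\ge2$. Let $b$ be the constant that (L) gives for $M'$, and put $a=\lfloor n/b\rfloor$. For large $n$ we have $|T^a|\le n^M|T|\le\varepsilon a^{M+1}|T|$. So (L) applies to $A=T^a$.

Lemma 7 gives, for all $m\ge1$,
$$|T^{mab_1}|\ll m^D|\hat P|\le m^D|\hat A^{b_1}|\le m^D|T^n|.$$
Since $ab_1\asymp n$, this proves (9).

Lift $T$ and $U$ to subsets $\hat T,\hat U$ of $\hat A$. As $\pi$ is injective on $\hat A^2$, a product of two elements of $\hat A$ lies in $\hat A$ whenever its image lies in $A$. It follows that $\hat T^a=\hat A$ and $\hat U^L\subseteq\hat T$. Both lifts are symmetric and contain $1$, and $|T^n|\ge|\hat T^a|$. We now work in $\hat Q$ and drop the hats from $\hat T$ and $\hat U$.

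**Step 2: decomposing $U$.** Let $N_i$ be the preimage in $Q_0$ of the isolator of $\gamma_i(N)$, that is, of the subgroup of elements having a positive power in $\gamma_i(N)$. This series runs from $Q_0$ to $H$. We have projections $\pi_i:N_i\to N_i/N_{i+1}\cong\mathbb Z^{k_i}$, where $k_i$ is the multiplicity of the weight $i$.

Put $X_i=\pi_i(U^2\cap N_i)$ and $Y=U^2\cap H$. Let $j_i$ be the dimension of the span of $X_i$, and let $j=\sum j_i$. Inside any left coset of $N_i$, the set $U$ meets at most $|X_i|$ left cosets of $N_{i+1}$. It has at most $|Y|$ points in any left coset of $H$. Hence
$$|U|\ll|Y|\prod_i|X_i|.\tag{11}$$

**Step 3: counting in one layer.** Fix $i$ and an integer $m\ge2$. Choose $x_1,\dots,x_{j_i}\in X_i$ spanning a parallelepiped of maximal volume. By Cramer's rule, $X_i\subseteq\sum_l[-1,1]x_l$.

By Schreier's lemma, $Q_0$ is generated by elements of bounded $T$-length. The images of the commutators $[g_1,\dots,g_i]$ in these generators span $\mathbb Q^{k_i}$. Choose $k_i-j_i$ such images $z_l$ that are linearly independent modulo the span of $X_i$.

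For $0\le c<m^i$ we have $cz_l\in\pi_i(T^{O(m)}\cap N_i)$. To see this, write $c$ in base $m$ and apply to each digit the identity
$$\pi_i[g_1^{n_1},\dots,g_i^{n_i}]=n_1\cdots n_i\,\pi_i[g_1,\dots,g_i].$$

Now consider the vectors
$$x+3\sum_la_lx_l+\sum_lc_lz_l\qquad(x\in X_i,\quad0\le a_l<mL,\quad0\le c_l<m^i),$$
with $a_l,c_l$ integers. They are distinct, by the choice of the $x_l$ and $z_l$. They lie in $\pi_i(T^{O(m)}\cap N_i)$, because $U^L\subseteq T$. Their number is $|X_i|(mL)^{j_i}m^{i(k_i-j_i)}$.

**Step 4: multiplying the layers.** Choose a lift in $T^{O(m)}\cap N_i$ of each of these vectors. The ordered products of one lift from each layer and one element of $Y$ are distinct. By (11), for some constant $C'$,
$$|T^{C'm}|\gg|U|L^jm^{D-\sum_i(i-1)j_i}\ge|U|L^jm^{D-W_j}.$$
The same argument with $\{1\}$ in place of $U$ gives $|T^{C'm}|\ge m^D$. Taking $m=\lfloor a/C'\rfloor\asymp n$ proves (10). ∎

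## 5. The upper bound in Theorem 3

We pass from graphs to groups with the following result.

**(Q)** Tessera–Tointon [3, Corollary 2.4]. *Suppose a connected, locally finite vertex-transitive graph $\Gamma'$ has growth function satisfying $\beta'(n)\le n^M\beta'(1)$, with $n$ sufficiently large in terms of $M$. Then every transitive group $G\le\operatorname{Aut}(\Gamma')$ has a normal subgroup $H$ whose orbits have diameter at most $\sqrt n$, such that $G/H$ acts on $\Gamma'/H$ with vertex stabilisers of order $O_M(1)$.*

Write $q=\lfloor p\rfloor$, and recall that $\lambda=\kappa^{1/p}$.

**Lemma 8.** There is $C_0=C_0(p)$ with the following property. Let $\rho$ be admissible, let $C_0\le u\le3r$, and put $v=|B_\rho(u\lambda)|$. Then at least one of the following holds:

1. $v\gg du^{q+1}$;
2. $v\gg(u/r)^q\beta(r)$;
3. $v\gg\max\{u^D,\ d\lambda^ju^{D-W_j}\}$ for some $N$ with $k\ll1$ and $D>p$, and some $0\le j\le k$.

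*Proof.* We may assume $v<\infty$. Form $\Gamma'$ by joining distinct vertices at $\rho$-distance at most $2\lambda$. This graph is locally finite, contains $\Gamma$, and is preserved by $G=\operatorname{Aut}(\Gamma)$. For $n=\lfloor u/3\rfloor$ we have $\beta'(n)\le v$. If $\beta'(n)>n^{q+1}\beta'(1)$, then alternative 1 holds.

Otherwise apply (Q). Let $Q=G/H$, and let $T$ be the set of elements of $Q$ that move the vertex $Ho$ of $\Gamma'/H$ by distance at most $1$. Then $T^m$ is the set of elements that move it by at most $m$. Let $\omega$ be $|Ho|$ divided by the order of a vertex stabiliser in $Q$. Then $\omega\gg1$, and
$$\beta'(m)\le\omega|T^m|\le\beta'(m+\lfloor\sqrt n\rfloor)\qquad(m\ge1).\tag{12}$$

The minimum $\rho$-distance between $H$-orbits is a $Q$-invariant pseudometric on $\Gamma'/H$. Put $U=\{g\in Q:\rho(Ho,gHo)\le2\}$ and $L=\lfloor\lambda\rfloor$. Then $U$ is symmetric and contains $1$, and $U^L\subseteq T$. By (5), $\omega|U|\ge d/2$.

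Put $n'=\lfloor n/2\rfloor$. For large $C_0$, (12) gives $\omega|T^{n'}|\le v$ and $|T^{n'}|\le(n')^{q+2}|T|$. Apply Proposition 6 at radius $n'$.

If $D>p$, multiplying (10) by $\omega$ gives alternative 3. Otherwise $D\le q$, and (9) gives
$$\beta(r)\le\beta'(r)\le\omega|T^r|\ll(r/u)^qv,$$
which is alternative 2. ∎

By Theorem 1(b), it suffices to show for $1\le r\le\operatorname{diam}\Gamma$ that
$$S_p(2r)\ll d^{1-\alpha_*(p)}+\frac{\kappa r^p\ell_p(r)}{\beta(r)}.\tag{13}$$
We split the dyadic scales $t$ into boundedly many classes. The *contribution* of a class is $\big(\sum_t(t^p/V_{2r}(t))^{1/(p-1)}\big)^{p-1}$, summed over that class. It is enough to bound each contribution by the right side of (13).

By (5), the scales $t<C_0\lambda$ contribute $O(1+\kappa/d)=O(1)$. Every other scale with $V_{2r}(t)<\infty$ has the form $t=u\lambda$ with $C_0\le u\le3r$, and then $t^p=\kappa u^p$. Apply Lemma 8 to a pseudometric attaining $V_{2r}(t)$.

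In alternative 1, $t^p/V_{2r}(t)\ll(\kappa/d)u^{p-q-1}$. The resulting series is geometric, and the contribution is $O(1)$.

In alternative 2, $t^p/V_{2r}(t)\ll\kappa u^{p-q}r^q/\beta(r)$. The series is geometric if $p>q$, and has $O(\log2r)$ equal terms if $p=q$. The contribution is $O(\kappa r^p\ell_p(r)/\beta(r))$.

In alternative 3, there are boundedly many possibilities for the weights and for $j$, and we fix one. With $D'=D-W_j$,
$$\frac{t^p}{V_{2r}(t)}\ll\kappa\min\Big\{u^{p-D},\ \frac{u^{p-D'}}{d\lambda^j}\Big\}.$$
There are three cases.

- **$D'>p$.** The second bound gives a contribution $O(\kappa/d)=O(1)$.
- **$D'=p$.** Then $j\ge1$. Use the second bound for the $O(\log2d)$ scales with $u^{W_j}\le d\lambda^j$, and the first bound for the rest. The contribution is
$$\ll\frac{\kappa(\log2d)^{p-1}}{d\lambda^j}\le d^{-1/p}(\log2d)^{p-1}\ll1.$$
- **$D'<p$.** Then $1\le j\le k\le D'<p<D$, so $(N,j)$ occurs in (3). Put $\theta=(D-p)/W_j$, which is less than $1$. The minimum of the two bounds peaks at $u^{W_j}=d\lambda^j$ and decays geometrically on both sides. Using $\kappa\le d$ and $j\theta<p$, the contribution is
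$$\ll\kappa(d\lambda^j)^{-\theta}=\kappa^{1-j\theta/p}d^{-\theta}\le d^{1-\theta(1+j/p)}\le d^{1-\alpha_*(p)}.$$

This proves (13), and with it the upper bounds of Theorem 3. ∎

## 6. Optimality and the gap theorem

### The examples for Theorem 3

The indicator function of $o$ shows that $R_p(\infty)\ge1/d$ in every infinite $\Gamma$. So if $\alpha_*(p)=1$, Cayley graphs of $\mathbb Z^{q+1}$ with large generating sets suffice.

Otherwise choose $N$ attaining (3), and put $\tau=\min_j(1+j/p)/W_j$. Then $\alpha_*(p)=\tau(D-p)$, and
$$\sum_i\big((w_i-1)\tau-1/p\big)_+=\max_{0\le j\le k}(W_j\tau-j/p)=1.\tag{14}$$

Take a homogeneous basis of the graded rational Lie algebra of $N$, with weights $w_1,\dots,w_k$. Equip its real span $\mathbb R^k$ with the Baker–Campbell–Hausdorff product. After multiplying the basis by a suitable integer, $\Lambda=\mathbb Z^k$ is a subgroup. It is finitely generated and has growth degree $D>p$. Fix a finite symmetric generating set $T_0$ of $\Lambda$.

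For large $m$ put $n=m^\tau$ and
$$U=\{x\in\mathbb Z^k:\ |x_i|\le n^{w_i-1}m^{-1/p}\text{ for all }i\}.$$
This set is symmetric, since $x^{-1}=-x$. By (14), $|U|\asymp m$. So the Cayley graph of $\Lambda$ with generators $(T_0\cup U)\setminus\{0\}$ has degree $d\asymp m$.

The dilation $\delta(x)=(n^{-w_i}x_i)_i$ is an automorphism of the real group. Fix a smooth compactly supported $\psi$ with $\psi(0)=1$, and let $f=\psi\circ\delta$ on $\Lambda$. The support of $f$ has $O(n^D)$ points, and $|f(xs)-f(x)|\ll|\delta(s)|$ for each generator $s$.

Here $|\delta(s)|\ll n^{-1}$ for $s\in T_0$, and $|\delta(s)|\ll n^{-1}m^{-1/p}$ for $s\in U$. Therefore
$$\frac1{R_p(\infty)}\le dE(f)\ll n^D\big(n^{-p}+|U|\,n^{-p}m^{-1}\big)\ll n^{D-p}\asymp d^{\alpha_*(p)}.$$
In each of these graphs the second term in Theorem 3 tends to zero as $r\to\infty$. So the exponent cannot be increased, and Theorem 3 is proved. ∎

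### Proof of Corollary 4

If $R_p(\infty)<\infty$, then $\Gamma$ does not have polynomial growth of degree at most $p$ [1, Theorem 2.5]. Hence $\beta(r)\gg r^{q+1}$ [1, Theorem 1.12(ii)]. Letting $r\to\infty$ in Theorem 3 gives $R_p(\infty)\ll d^{-\alpha_*(p)}$. Together with the examples, this shows that the gap holds exactly when $\alpha_*(p)=1$.

The groups in (3) are nonabelian, because $k<D$. There are three nonabelian real nilpotent Lie algebras of dimension at most $4$:

| Lie algebra | Weights | Occurs in (3) for | Minimum over $j$ |
|---|---|---|---|
| Heisenberg | $2,1,1$ | $3<p<4$ | $(4-p)(1+1/p)$ |
| Heisenberg $\oplus\ \mathbb R$ | $2,1,1,1$ | $4<p<5$ | $(5-p)(1+1/p)$ |
| Filiform | $3,2,1,1$ | $4<p<7$ | $(7-p)(1+2/p)/3$ |

For $p\le5$ no others occur. In particular $\alpha_*(p)=1$ for $p\le3$ and for $p=4$, and $\alpha_*(5)=14/15$. For $4<p<5$ the third value exceeds the second, since this is equivalent to $2p^2-7p-1>0$. This proves (4).

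The inequality $(4-p)(1+1/p)\ge1$ holds exactly when $p\le1+\sqrt5$. The inequality $(5-p)(1+1/p)\ge1$ holds exactly when $p\le(3+\sqrt{29})/2$.

Finally, for $p\ge5$ take the product of a lattice in the four-dimensional filiform group with $\mathbb Z^{\max(0,q-6)}$. It has $k<p<D\le p+2$ and $W_2=3$, so
$$\alpha_*(p)\le\tfrac23(1+2/p)\le\tfrac{14}{15}<1.$$
This completes the proof. ∎
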